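\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\di}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qFS}{q_{\mathrm{FS}}}
\newcommand{\Sh}{\mathfrak{S}_{s,\alpha,q}}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Balls in the fractional Caffarelli--Kohn--Nirenberg inequality]
{Stable balls need not be optimal in the fractional
Caffarelli--Kohn--Nirenberg inequality}
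\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the sharp fractional Caffarelli--Kohn--Nirenberg inequality for
$p=1$, which is the isoperimetric problem for the fractional perimeter with
power weights. We show that the Felli--Schneider criterion fails for this
problem in every dimension $N\ge2$: for suitable increasing weights, centered
balls are strictly stable, and yet an annulus does better. We also prove that
centered balls are optimal below an explicit curve, which gives the sharp
constant and the extremals there. For weights of moderate growth, this curve
lies within $O(s^2/N^2)$ of the stability threshold. For nearly maximal
growth, it captures the exact asymptotics of the threshold at which annuli
take over, provided that $s$ is close to $1$ or $N$ is large. For decreasing
weights, centered balls are always optimal.
\end{abstract}

\maketitle

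\section{Introduction}

\subsection{Classical framework}

Throughout the paper $N\ge2$, $B_r$ is the ball of radius $r$ centered at the
origin, $B=B_1$, and $\sigma_N$ is the area of $\Sp$. Given $\gamma>0$ and
$q\ge1$, we set
\begin{equation}\label{eq:norm}
\|u\|_q=\left(\frac{q\gamma}{\sigma_N}\int_{\R^N}|u|^q\,|x|^{q\gamma-N}\di x
\right)^{\frac1q},
\end{equation}
so that $\|\one_{B_r}\|_q=r^\gamma$. The \emph{Caffarelli--Kohn--Nirenberg
inequality}~\cite{CKN84} with exponent $p=1$ reads
\begin{equation}\label{eq:local}
\int_{\R^N}|\nabla u|\,|x|^{\gamma+1-N}\di x\ge C\,\|u\|_q,
\qquad 1\le q\le\frac N{N-1}.
\end{equation}
Centered balls are critical points of the associated isoperimetric problem,
and they are stable if and only if $(q-1)\gamma^2\le N-1$. It was conjectured
in~\cite{DHHT12} for $N=2$, and in~\cite{ABCMP17} in general, that they are
optimal as soon as they are stable. Those papers prove this in a large part
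of the range. For $p=2$, the stability threshold of the radial extremals was
found by Felli and Schneider~\cite{FS03}, and Dolbeault, Esteban and
Loss~\cite{DEL16} proved that it is the exact threshold for their optimality.
We call the principle that stability implies optimality the
\emph{Felli--Schneider criterion}.

\subsection{Fractional framework}

From now on, we let
\[
s\in(0,1),\quad \alpha\in\left(-\tfrac{N-s}2,s\right),\quad
\gamma=N-s+2\alpha,\quad \gamma_0=N-s,\quad q^*=\tfrac N{N-s},
\]
and we define
\[
[u]_{s,\alpha}=\int_{\R^N}\int_{\R^N}\frac{|u(x)-u(y)|}{|x-y|^{N+s}}\,
|x|^\alpha|y|^\alpha\di x\di y,
\qquad P_{s,\alpha}(E)=[\one_E]_{s,\alpha}.
\]
For $q\in[1,q^*]$, the sharp constant in the fractional version
of~\eqref{eq:local} is
\begin{equation}\label{eq:sharp}
\Sh=\inf\left\{\frac{[u]_{s,\alpha}}{\|u\|_q}:
u\text{ measurable},\ 0<\|u\|_q<\infty\right\}.
\end{equation}
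We say that \emph{balls are optimal} if $\Sh=P_{s,\alpha}(B)$.

Fractional inequalities of this kind were established in~\cite{AB17,NS18}.
The problem of finding their symmetry region was raised and studied for $p=2$
by Ao, DelaTorre and Gonz\'alez~\cite{ADG22}, see also~\cite{DGK24}. For
$p=1$, the constant~\eqref{eq:sharp} is known for $\alpha=0$, where
rearrangements apply~\cite{AL89,FS08}, and in the Hardy case $q=1$,
see~\cite{FS08,DK24}. To our knowledge, it has not been determined in the
literature for $\alpha\ne0$ and $q>1$. We ask when balls are optimal, and
whether the Felli--Schneider criterion gives the answer.

The value of the ball is explicit. With $(a)_l$ the Pochhammer symbol,
\begin{equation}\label{eq:ball}
P_{s,\alpha}(B)=2\sigma_N^2\sum_{l=0}^\infty
\frac{c_l}{(2l+s-\alpha)(2l+N+\alpha)},
\qquad
c_l=\frac{\left(\frac{N+s}2\right)_l\left(1+\frac s2\right)_l}
{\left(\frac N2\right)_l\,l!}.
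\end{equation}
By Proposition~\ref{res:stability} below, centered balls are strictly stable
for $q<\qFS$ and unstable for $q>\qFS$, where
\begin{equation}\label{eq:FS}
\qFS=1+\frac{s\varrho}{N-s},
\qquad
\varrho=\frac{\gamma_0^2\,P_{s,0}(B)}{\gamma^2\,P_{s,\alpha}(B)}.
\end{equation}

\subsection{The case of increasing weights}

Our first result locates the range in which balls are optimal when
$\alpha>0$.

\begin{theorem}\label{res:threshold}
Let $\alpha\in(0,s)$. There is $q_{s,\alpha}\in(1,q^*)$ such that balls are
optimal if and only if $q\le q_{s,\alpha}$, and
\begin{equation}\label{eq:threshold}
\min\left\{\frac N{N-s\varrho},\ 1+\frac{2(s-\alpha)}\gamma\right\}
\le q_{s,\alpha}\le\qFS.
\end{equation}
For $1<q<q_{s,\alpha}$, the minimizers of~\eqref{eq:sharp} are exactly the
functions $c\,\one_{B_r}$ with $c\ne0$ and $r>0$. If $\alpha\le s/2$, then
\begin{equation}\label{eq:gap}
0\le\qFS-q_{s,\alpha}\le\frac{s^2\varrho\,(1-\varrho)}{(N-s)^2}.
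\end{equation}
\end{theorem}

For comparison, the whole interval $[1,q^*]$ has length $s/(N-s)$.
Estimate~\eqref{eq:gap} might suggest that $q_{s,\alpha}=\qFS$ for every
$\alpha$, and that the second entry of the minimum in~\eqref{eq:threshold} is
a defect of the proof. Our main result shows that both guesses are wrong. Let
\[
\kappa_{N,s}=\frac{\Gamma\left(\frac N2\right)\Gamma(1-s)}
{\Gamma\left(\frac{N-s}2\right)\Gamma\left(1-\frac s2\right)}.
\]

\begin{theorem}\label{res:failure}
If $\kappa_{N,s}>2$, then $q_{s,\alpha}<\qFS$ for all $\alpha$ close enough
to $s$. More precisely, for each such $\alpha$ there is an open interval of
exponents $q\in(1,\qFS)$ for which centered balls are strictly stable, while
some annulus $B\setminus B_r$ has a strictly smaller quotient
in~\eqref{eq:sharp}. If $\left(1-\frac sN\right)\kappa_{N,s}\ge2$, then
\begin{equation}\label{eq:limits}
\lim_{\alpha\to s^-}\frac{q_{s,\alpha}-1}{s-\alpha}=\frac2{N+s}
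<\frac{\kappa_{N,s}}{N+s}=\lim_{\alpha\to s^-}\frac{\qFS-1}{s-\alpha}.
\end{equation}
\end{theorem}

We have $\kappa_{N,s}\to\infty$ as $s\to1^-$ for fixed $N$, and as
$N\to\infty$ for fixed $s$. Hence the Felli--Schneider criterion for balls
fails in every dimension if $s$ is close to $1$, and for every $s$ if the
dimension is large. It can overestimate $q_{s,\alpha}-1$ by an arbitrarily
large factor.

The loss of monotonicity persists for $p>1$. The Caffarelli--Kohn--Nirenberg
quotient for $W^{s/p,p}$ with integrability exponent $pq$ is
\[
\mathcal Q_p(u)=\frac1{\|\,|u|^p\|_q}\int_{\R^N}\int_{\R^N}
\frac{|u(x)-u(y)|^p}{|x-y|^{N+s}}\,|x|^\alpha|y|^\alpha\di x\di y.
\]

\begin{corollary}\label{res:p}
Let $\alpha\in(0,s)$ and $q\in(q_{s,\alpha},q^*]$. For all $p>1$ close enough
to $1$, the infimum of $\mathcal Q_p$ is strictly smaller than its infimum
among symmetric decreasing functions.
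\end{corollary}

We do not determine $q_{s,\alpha}$ exactly for a fixed $\alpha>0$. In
particular, we leave open whether $q_{s,\alpha}=\qFS$ for $\alpha\le s/2$.

\subsection{Geometrical approach}

All our results are proved for sets, by means of the following reduction.

\begin{proposition}\label{res:sets}
The constant $\Sh$ equals the infimum of $P_{s,\alpha}(E)/\|\one_E\|_q$ among
bounded sets of positive measure, and
\begin{equation}\label{eq:sets}
P_{s,\alpha}(E)\ge\Sh\,\|\one_E\|_q
\quad\text{whenever }\|\one_E\|_1<\infty.
\end{equation}
If $q>1$ and the sets whose indicator functions minimize~\eqref{eq:sharp} are
exactly the centered balls, then the minimizers are exactly the functions
$c\,\one_{B_r}$ with $c\ne0$.
\end{proposition}

This use of the fractional coarea formula~\cite{V91} is not new. It appears
in~\cite{FS08} for the Sobolev inequality and in~\cite{BSZ24} for Hardy
inequalities on open sets.

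To prove the lower bound in~\eqref{eq:threshold}, we raise the radial
variable to a power, a device known from the local
theory~\cite{H97,DELT09,ABCMP17}. For the right power, $P_{s,\alpha}$ becomes
a multiple of the unweighted fractional perimeter plus a remainder with a
non-negative kernel. The first term is controlled by the fractional
isoperimetric inequality. Hardy's inequality is too weak for the remainder,
since it does not register the cost of a small hole at the origin. We replace
it with a one-dimensional interpolation inequality, Lemma~\ref{res:key}. The
factor $2$ in~\eqref{eq:threshold} comes from this lemma, and annuli show
that it cannot be increased.

\subsection{The case of decreasing weights}

For $\alpha<0$, the same tools give a complete answer.

\begin{theorem}\label{res:decreasing}
Let $\alpha\in\left(-\frac{N-s}2,0\right)$. Balls are optimal for every
$q\in[1,q^*]$. If $q>1$, the minimizers of~\eqref{eq:sharp} are exactly the
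functions $c\,\one_{B_r}$ with $c\ne0$ and $r>0$.
\end{theorem}

\begin{remark}
When balls are optimal, $P_{s,\alpha}(B)$ is also the sharp constant on
$C^\infty_0(\R^N)$. Indeed, if $u$ is smooth and symmetric decreasing with
$\one_B\le u\le\one_{B_{1+\varepsilon}}$, then $\|u\|_q\ge1$ and
$[u]_{s,\alpha}\le(1+\varepsilon)^\gamma P_{s,\alpha}(B)$ by the coarea
formula.
\end{remark}

\section{Preliminaries}

All sets are measurable, and we identify sets that differ by a null set.

\subsection{Cylindrical coordinates}

We write $x=e^t\omega$ with $t\in\R$ and $\omega\in\Sp$, and we set
\[
J(\tau;\omega,\omega')=\left(4\sinh^2\tfrac\tau2+|\omega-\omega'|^2
\right)^{-\frac{N+s}2}.
\]
For $u(t,\omega)=\one_E(e^t\omega)$, a change of variables gives
\begin{equation}\label{eq:cylinder}
P_{s,\alpha}(E)=\iint_{(\R\times\Sp)^2}|u(t,\omega)-u(t',\omega')|\,
e^{\frac\gamma2(t+t')}J(t-t';\omega,\omega').
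\end{equation}
We recall the classical formula
\[
\frac1{\sigma_N}\int_{\Sp}|\omega-r\omega'|^{-2\nu}\di\omega'
={}_2F_1\left(\nu,\nu+1-\tfrac N2;\tfrac N2;r^2\right),\qquad r\in[0,1).
\]
With $c_l$ as in~\eqref{eq:ball}, it yields, for $\tau>0$,
\begin{equation}\label{eq:j}
j(\tau):=\int_{\Sp}J(\tau;\omega,\omega')\di\omega'
=\sigma_N\sum_{l=0}^\infty c_l\,e^{-\nu_l\tau},
\qquad\nu_l=2l+\frac{N+s}2.
\end{equation}
Note that $0<c_l=O(l^s)$, that $\nu_l-\frac\gamma2=2l+s-\alpha$, and that
$\nu_l+\frac\gamma2=2l+N+\alpha$. Integrating term by term, for $r\in(0,1]$
we find
\begin{equation}\label{eq:interaction}
\int_{B_r}\int_{B^c}\frac{|x|^\alpha|y|^\alpha}{|x-y|^{N+s}}\di y\di x
=\sigma_N^2\sum_{l=0}^\infty\frac{c_l\,r^{2l+N+\alpha}}{\nu_l^2-\gamma^2/4}.
\end{equation}
The case $r=1$ proves~\eqref{eq:ball}, which can also be written as
\begin{equation}\label{eq:sinh}
\gamma\,P_{s,\alpha}(B)
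=4\sigma_N\int_0^\infty\sinh\left(\tfrac{\gamma\tau}2\right)j(\tau)\di\tau.
\end{equation}
Both $P_{s,\alpha}(B)$ and $\gamma P_{s,\alpha}(B)$ are thus strictly
increasing in $\alpha$. We shall use the probability weights
\begin{equation}\label{eq:weights}
p_l(\alpha)=\frac{2\sigma_N^2}{P_{s,\alpha}(B)}\,
\frac{c_l}{\nu_l^2-\gamma^2/4},\qquad l\ge0.
\end{equation}
For $\alpha=0$, Gauss's summation theorem gives
\begin{equation}\label{eq:gauss}
P_{s,0}(B)=\frac{2\sigma_N^2}{sN}\,
{}_2F_1\left(\tfrac{N+s}2,\tfrac s2;\tfrac N2+1;1\right)
=\frac{2\sigma_N^2\,\kappa_{N,s}}{s\,(N-s)}.
\end{equation}

\subsection{Weighted volumes}

The \emph{profile} of a set $E$ is the function
\[
h_E(t)=\frac1{\sigma_N}\int_{\Sp}\one_E(e^t\omega)\di\omega\in[0,1].
\]
For $\beta>0$ and measurable $h\colon\R\to[0,1]$, we let
\[
V_\beta(h)=\beta\int_\R h(t)\,e^{\beta t}\di t,\qquad
V_\beta(E)=V_\beta(h_E).
\]
Then $\|\one_E\|_q=V_{q\gamma}(E)^{1/q}$ and $V_N(E)=|E|/|B|$.

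\begin{lemma}\label{res:volumes}
If $0<\beta<\beta'$, then $V_\beta(E)^{1/\beta}\le V_{\beta'}(E)^{1/\beta'}$.
The inequality is strict if $0<V_\beta(E)<\infty$ and $E$ is not a centered
ball.
\end{lemma}

\begin{proof}
The cases $V_\beta(E)\in\{0,\infty\}$ are immediate. Otherwise, we dilate $E$
so that $V_\beta(E)=1$. Then
\[
V_{\beta'}(E)-1=\beta'\int_\R(h_E-h_B)\,e^{\beta t}
\big(e^{(\beta'-\beta)t}-1\big)\di t.
\]
The integrand is non-negative, and it vanishes a.e.\ only if $h_E=h_B$.
\end{proof}

\subsection{Fractional perimeters}

The \emph{fractional isoperimetric inequality}, see~\cite{AL89}
and~\cite[Th.~4.1]{FS08}, states that
\begin{equation}\label{eq:iso}
P_{s,0}(E)\ge P_{s,0}(B)\,V_N(E)^{1/q^*}
\quad\text{if }0<|E|<\infty,
\end{equation}
with equality if and only if $E$ is a ball with any center. The next lemma
lets us pass from bounded to unbounded sets.

\begin{lemma}\label{res:cut}
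If $V_\gamma(E)<\infty$, then
$\liminf_{R\to\infty}P_{s,\alpha}(E\cap B_R)\le P_{s,\alpha}(E)$.
\end{lemma}

\begin{proof}
We have $P_{s,\alpha}(E\cap B_R)\le P_{s,\alpha}(E)+2I_R$, where $I_R$ is the
integral of $|x|^\alpha|y|^\alpha|x-y|^{-N-s}$ over
$(E\cap B_R)\times B_R^c$. By Tonelli's Theorem and~\eqref{eq:j},
\[
\int_0^\infty I_R\,\frac{\mathrm dR}R
=\frac{\sigma_N}\gamma V_\gamma(E)\int_0^\infty\tau\,e^{\frac{\gamma\tau}2}
j(\tau)\di\tau
=\frac{\sigma_N^2}\gamma V_\gamma(E)\sum_{l=0}^\infty
\frac{c_l}{(2l+s-\alpha)^2}<\infty.
\]
Hence $\liminf_{R\to\infty}I_R=0$.
\end{proof}

We also need to separate the radial and the angular parts of the perimeter.
For $\omega\in\Sp$, let $E^\omega=\{x:|x|\,\omega\in E\}$ be the radial set
that agrees with $E$ on the ray through~$\omega$. We write
$\widehat f(\xi)=\int_\R f(t)e^{-i\xi t}\di t$.

\begin{lemma}\label{res:split}
For $\omega\ne\omega'$, the Fourier transform $\widehat J(\xi;\omega,\omega')$
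in the first variable is even, non-increasing in $|\xi|$ and positive. If
$V_\gamma(E)<\infty$, then
\begin{equation}\label{eq:split}
P_{s,\alpha}(E)=\frac1{\sigma_N}\int_{\Sp}P_{s,\alpha}(E^\omega)\di\omega
+A_\alpha(E),
\end{equation}
where, with
$g_{\omega,\omega'}(t)=e^{\gamma t/2}(\one_E(e^t\omega)-\one_E(e^t\omega'))$,
\[
A_\alpha(E)=\iint_{(\Sp)^2}\left(\iint_{\R^2}g_{\omega,\omega'}(t)\,
g_{\omega,\omega'}(t')\,J(t-t';\omega,\omega')\di t\di t'\right)
\mathrm d\omega\di\omega'.
\]
Moreover $A_\alpha(E)\ge0$, with equality only if $E$ is radial.
\end{lemma}

\begin{proof}
If $\vartheta\in(0,\pi]$ is the angle between $\omega$ and $\omega'$, the
product formula for $\cosh\tau-\cos\vartheta$ gives
\[
J(\tau;\omega,\omega')=|\omega-\omega'|^{-N-s}\prod_{n\in\mathbb Z}
\left(1+\frac{\tau^2}{(\vartheta+2\pi n)^2}\right)^{-\frac{N+s}2}.
\]
Each partial product is an integrable positive mixture of Gaussians
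$e^{-r\tau^2}$. Its Fourier transform is therefore even, non-negative and
non-increasing in $|\xi|$. These properties pass to $\widehat J$ by dominated
convergence. Since $J$ decays exponentially, $\widehat J$ is real analytic.
It cannot vanish on a half-line, so it is positive.

To prove~\eqref{eq:split}, we apply the identity
\[
(a-b')^2+(b-a')^2=(a-a')^2+(b-b')^2+2(a-b)(a'-b')
\]
to the values $a,b,a',b'$ of $\one_E$ at $e^t\omega$, $e^t\omega'$,
$e^{t'}\omega$, $e^{t'}\omega'$, and we integrate in $(t,t')$ against the
kernel in~\eqref{eq:cylinder}. For a.e.\ $(\omega,\omega')$ we have
$g_{\omega,\omega'}\in L^2(\R)$. The inner integral in $A_\alpha(E)$ then
converges absolutely and equals
$\frac1{2\pi}\int_\R\widehat J\,|\widehat g_{\omega,\omega'}|^2\di\xi$. This
is non-negative, and it is zero only if $g_{\omega,\omega'}=0$. All terms
being non-negative, we can integrate in $(\omega,\omega')$ and conclude.
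\end{proof}

\section{The geometrical approach}

\subsection{Proof of Proposition~\ref{res:sets}}

Let $\mathfrak g\ge\Sh$ be the infimum among bounded sets. By
Lemma~\ref{res:cut} and monotone convergence,
$P_{s,\alpha}(E)\ge\mathfrak g\,\|\one_E\|_q$ whenever $V_\gamma(E)<\infty$.
If $\|u\|_q<\infty$, this applies to $E_z=\{|u|>z\}$ for every $z>0$, by
Lemma~\ref{res:volumes}. The coarea formula and Minkowski's inequality give
\[
[u]_{s,\alpha}\ge[\,|u|\,]_{s,\alpha}=\int_0^\infty P_{s,\alpha}(E_z)\di z
\ge\mathfrak g\int_0^\infty\|\one_{E_z}\|_q\di z\ge\mathfrak g\,\|u\|_q.
\]
Hence $\mathfrak g=\Sh$ and~\eqref{eq:sets} holds.

Under the assumptions of the last statement, let $u$ be a minimizer, so that
the three inequalities above are equalities. The first forces $u$ to have a
constant sign. The second forces a.e.\ non-null $E_z$ to be a centered ball.
Since $q>1$, the third forces the indicator functions of these balls to be
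proportional, hence equal. \qed

\subsection{Stretching the radial variable}

We set
\[
\lambda=\frac{\gamma_0}\gamma,\qquad
\widetilde E=\{e^t\omega:e^{\lambda t}\omega\in E\}.
\]
Then $\widetilde B=B$ and
\begin{equation}\label{eq:stretchV}
V_{q\gamma}(E)=V_{q\gamma_0}(\widetilde E)\quad\text{for every }q\ge1.
\end{equation}
With $\widetilde u(t,\omega)=\one_{\widetilde E}(e^t\omega)$,
formula~\eqref{eq:cylinder} becomes
\begin{equation}\label{eq:stretchP}
P_{s,\alpha}(E)=\lambda^2\iint_{(\R\times\Sp)^2}
|\widetilde u(t,\omega)-\widetilde u(t',\omega')|\,
e^{\frac{\gamma_0}2(t+t')}J(\lambda(t-t');\omega,\omega').
\end{equation}
By~\eqref{eq:j}, for $\tau>0$ we have
\begin{equation}\label{eq:rates}
e^{\frac{\gamma_0\tau}2}j(\lambda\tau)=\sigma_N\sum_{l=0}^\infty
c_l\,e^{-a_l\tau},
\qquad
e^{\frac{\gamma_0\tau}2}j(\tau)=\sigma_N\sum_{l=0}^\infty c_l\,e^{-b_l\tau},
\end{equation}
where $a_l=\lambda(2l+s-\alpha)$ and $b_l=2l+s$.

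\subsection{Two inequalities on the real line}

Let $\eta\in L^1(0,\infty)$ be non-negative and non-zero, and let
$\mathcal L\eta(z)=\int_0^\infty e^{-z\tau}\eta(\tau)\di\tau$. For
$h\colon\R\to[0,1]$ with $V_{\gamma_0}(h)<\infty$, we define
\begin{align*}
\mathcal R_\eta(h)&=\frac1{Z_\eta}\int_\R\int_0^\infty|h(t)-h(t-\tau)|\,
e^{\gamma_0(t-\tau)}\eta(\tau)\di\tau\di t,\\
T_\eta h(t)&=\frac1{Z_\eta}\int_0^\infty\big(h(t)-h(t-\tau)\big)\,
e^{\gamma_0(t-\tau)}\eta(\tau)\di\tau.
\end{align*}
Here $Z_\eta=(\mathcal L\eta(0)-\mathcal L\eta(\gamma_0))/\gamma_0$, so that
$\mathcal R_\eta(h_B)=1$. Clearly
\begin{equation}\label{eq:T}
\|T_\eta h\|_{L^1(\R)}\le\mathcal R_\eta(h).
\end{equation}
Equality holds if $h$ is an indicator function, because then
$h(t)-h(t-\tau)$ does not change sign as $\tau$ varies. Setting
$f(t)=e^{\gamma_0t}h(t)\in L^1(\R)$ and $z=i\xi$, we have
$\widehat{T_\eta h}=Z_\eta^{-1}(\mathcal L\eta(\gamma_0)-\mathcal L\eta(z))
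\widehat f$. In particular, for $0<a<b$ and $c=\gamma_0+a+b$,
\begin{align}
\widehat{T_\eta h}&=(z-\gamma_0)\,\frac a{z+a}\,\widehat f
&&\text{if }\eta(\tau)=e^{-a\tau},\label{eq:symbol1}\\
\widehat{T_\eta h}&=(z-\gamma_0)\,\frac a{z+a}\,\frac b{z+b}\,
\frac{z+c}c\,\widehat f
&&\text{if }\eta(\tau)=e^{-a\tau}-e^{-b\tau}.\label{eq:symbol2}
\end{align}
For $a,a'>0$, let $e_a(\tau)=ae^{-a\tau}\one_{(0,\infty)}(\tau)$ and consider
the signed measure
\begin{equation}\label{eq:mu}
\mu_{a,a'}=\frac a{a'}\,\delta_0+\left(1-\frac a{a'}\right)e_a,
\qquad\text{with}\quad
\widehat\mu_{a,a'}=\frac a{z+a}\,\frac{z+a'}{a'}.
\end{equation}
It is a probability measure if $a\le a'$.

\begin{lemma}\label{res:monotone}
If $h$ is an indicator function with $V_{\gamma_0}(h)<\infty$, then
$a\mapsto\mathcal R_{e_a}(h)$ is non-decreasing.
\end{lemma}

\begin{proof}
For $a\le a'$, \eqref{eq:symbol1} and~\eqref{eq:mu} give
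$T_{e_a}h=\mu_{a,a'}*T_{e_{a'}}h$. We take $L^1$ norms and use the equality
case of~\eqref{eq:T}.
\end{proof}

The next lemma is the main step in the proof of Theorem~\ref{res:threshold}.
It exploits $\mu_{a,a'}$ in a range where this measure need not be positive.

\begin{lemma}\label{res:key}
Let $0<a<b$, and let $\eta(\tau)=e^{-a'\tau}-e^{-b'\tau}$ with
$b'>a'\ge a/2$ and $b'\ge b$. If $h\colon\R\to[0,1]$ is measurable and
vanishes near $+\infty$, then
\begin{equation}\label{eq:key}
V_{\gamma_0+a}(h)\le\mathcal R_\eta(h)^{1-\frac ab}\,
V_{\gamma_0+b}(h)^{\frac ab}.
\end{equation}
\end{lemma}

\begin{proof}
Let $w=e_a*e_b*f\in W^{1,1}(\R)$. Comparing Fourier transforms by means
of~\eqref{eq:symbol2} and~\eqref{eq:mu}, we obtain
\[
w'-\gamma_0w=\mu*T_\eta h,
\qquad\text{where}\quad
\mu=\mu_{a,a'}*\mu_{b,b'}*e_{\gamma_0+a'+b'}.
\]
The tail $\mu_{a,a'}((L,\infty))$ equals $1$ for $L<0$ and
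$(1-a/a')e^{-aL}$ for $L\ge0$. Since $a\le2a'$, it always lies in $[-1,1]$.
The other two factors of $\mu$ are probability measures, so
$|\mu((L,\infty))|\le1$ for all $L\in\R$. Integrating over $(0,\infty)$ and
using~\eqref{eq:T}, we get
\begin{equation}\label{eq:calibration}
w(0)+\gamma_0\int_0^\infty w\di t
=-\int_\R T_\eta h(t)\,\mu((-t,\infty))\di t\le\mathcal R_\eta(h).
\end{equation}

Now $\varphi=e_a*e_b$ equals $\frac{ab}{b-a}(e^{-a\tau}-e^{-b\tau})$ for
$\tau>0$ and vanishes for $\tau\le0$. The left-hand side
of~\eqref{eq:calibration} is $\int_\R f\psi\di t$, where
$\psi(t)=\varphi(-t)+\gamma_0\int_{-t}^\infty\varphi\di\tau$. Let
\[
\psi_0(t)=\frac{b(\gamma_0+a)\,e^{at}-a(\gamma_0+b)\,e^{bt}}{b-a}.
\]
A direct computation gives $\psi=\psi_0$ on $(-\infty,0]$ and
$\psi=\gamma_0=\psi_0(0)$ on $[0,\infty)$. Since $\psi_0$ is decreasing on
$[0,\infty)$, we have $\psi\ge\psi_0$ on $\R$. As $f\ge0$, it follows that
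\[
b\,V_{\gamma_0+a}(h)\le(b-a)\,\mathcal R_\eta(h)+a\,V_{\gamma_0+b}(h).
\]
Replacing $h$ with $h(\cdot-t_0)$ multiplies $V_\beta$ by $e^{\beta t_0}$ and
$\mathcal R_\eta$ by $e^{\gamma_0t_0}$. Hence
\[
V_{\gamma_0+a}(h)\le\left(1-\frac ab\right)e^{-at_0}\,\mathcal R_\eta(h)
+\frac ab\,e^{(b-a)t_0}\,V_{\gamma_0+b}(h)
\]
for all $t_0\in\R$. Taking the infimum in $t_0$ gives~\eqref{eq:key}.
\end{proof}

\section{Proofs of the results}

\subsection{Proof of Theorem~\ref{res:threshold}}

We first compute the second variation at the ball. For $f\in C^1(\Sp)$, let
$\Var f$ be its variance with respect to the normalized surface measure, and
let
\[
\mathcal D(f)=\iint_{(\Sp)^2}
\frac{(f(\omega)-f(\omega'))^2}{|\omega-\omega'|^{N+s}}
\di\omega\di\omega'<\infty.
\]

\begin{proposition}\label{res:stability}
Let $E_\varepsilon=\{e^t\omega:t<f_\varepsilon(\omega)\}$, where
$f_\varepsilon/\varepsilon\to f$ in $C^1(\Sp)$ as $\varepsilon\to0$. Then
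\begin{equation}\label{eq:second}
\lim_{\varepsilon\to0}
\frac{P_{s,\alpha}(E_\varepsilon)-P_{s,\alpha}(B)\|\one_{E_\varepsilon}\|_q}
{\varepsilon^2}
=\mathcal D(f)-\frac{q-1}2\,\gamma^2P_{s,\alpha}(B)\Var f.
\end{equation}
If $q<\qFS$, the right-hand side is at least $c\,\mathcal D(f)$ for some
$c>0$ independent of $f$, and we say that centered balls are \emph{strictly
stable}. If $q>\qFS$, it is negative for $f(\omega)=\omega_1$.
\end{proposition}

\begin{proof}
Each $E_\varepsilon^\omega$ is a centered ball, so the first term
in~\eqref{eq:split} is $P_{s,\alpha}(B)$ times the mean of
$e^{\gamma f_\varepsilon}$. The function $g_{\omega,\omega'}$ equals
$\pm e^{\gamma t/2}$ between $f_\varepsilon(\omega)$ and
$f_\varepsilon(\omega')$, and it vanishes elsewhere. Since $J$ is continuous
in $\tau$ and maximal at $\tau=0$, dominated convergence gives
$A_\alpha(E_\varepsilon)/\varepsilon^2\to\mathcal D(f)$. Finally, by Taylor's
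formula,
\[
\|\one_{E_\varepsilon}\|_q
=\left(\frac1{\sigma_N}\int_{\Sp}e^{q\gamma f_\varepsilon}\right)^{\frac1q}
=\frac1{\sigma_N}\int_{\Sp}e^{\gamma f_\varepsilon}
+\frac{q-1}2\,\gamma^2\varepsilon^2\Var f+o(\varepsilon^2).
\]
This proves~\eqref{eq:second}.

Taking $\alpha=0$ and $q=q^*$, we infer from~\eqref{eq:iso} that
\[
\mathcal D(f)\ge\frac{q^*-1}2\,\gamma_0^2P_{s,0}(B)\Var f
=\frac{\qFS-1}2\,\gamma^2P_{s,\alpha}(B)\Var f.
\]
Equality holds for $f=\omega_1$, as one sees by taking for $E_\varepsilon$
the translate of $B$ by $(\varepsilon,0,\dots,0)$. The last two assertions
follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:threshold}]
Since $\alpha>0$, we have $\lambda<1$ and $0<\varrho<\lambda^2$.

\emph{Step 1: balls are optimal at the lower bound.} Let $q\in(1,q^*)$ be the
minimum in~\eqref{eq:threshold}, and let $E$ be bounded with $|E|>0$. The
kernel
\[
K(\tau;\omega,\omega')=J(\lambda\tau;\omega,\omega')-J(\tau;\omega,\omega')
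\]
is non-negative. By~\eqref{eq:stretchP},
$P_{s,\alpha}(E)=\lambda^2P_{s,0}(\widetilde E)+\lambda^2W(\widetilde E)$,
where
\[
W(\widetilde E)=\iint_{(\R\times\Sp)^2}
|\widetilde u(t,\omega)-\widetilde u(t',\omega')|\,
e^{\frac{\gamma_0}2(t+t')}K(t-t';\omega,\omega').
\]
Using the same identity for $B$ and the definition of $\varrho$, we get
\begin{equation}\label{eq:convex}
\frac{P_{s,\alpha}(E)}{P_{s,\alpha}(B)}
=\varrho\,\frac{P_{s,0}(\widetilde E)}{P_{s,0}(B)}
+(1-\varrho)\,\frac{W(\widetilde E)}{W(B)}.
\end{equation}

Let $h$ be the profile of $\widetilde E$. For $\tau>0$, the integral of
$K(\tau;\cdot,\cdot)$ in either angular variable is
$j(\lambda\tau)-j(\tau)$. Hence
\begin{multline*}
\iint_{(\Sp)^2}|\widetilde u(t,\omega)-\widetilde u(t-\tau,\omega')|\,
K(\tau;\omega,\omega')\di\omega\di\omega'\\
\ge\sigma_N\big(j(\lambda\tau)-j(\tau)\big)\,|h(t)-h(t-\tau)|,
\end{multline*}
with equality for $E=B$. Set $\eta_l(\tau)=e^{-a_l\tau}-e^{-b_l\tau}$, and
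note that $a_l<b_l$. By~\eqref{eq:rates},
\[
W(\widetilde E)\ge2\sigma_N^2\sum_{l=0}^\infty
c_lZ_{\eta_l}\mathcal R_{\eta_l}(h),
\qquad
W(B)=2\sigma_N^2\sum_{l=0}^\infty c_lZ_{\eta_l}.
\]

We apply Lemma~\ref{res:key} with $a=(q-1)\gamma_0$ and $b=s$. Its
assumptions hold for every $\eta_l$. Indeed, $a<b$ because $q<q^*$, clearly
$b_l\ge b$, and the bound $(q-1)\gamma\le2(s-\alpha)$ gives
\[
a=\lambda(q-1)\gamma\le2\lambda(s-\alpha)\le2a_l.
\]
Let
\[
x=\frac{\|\one_E\|_{q^*}}{\|\one_E\|_q},
\qquad
\theta=\frac Ns\left(1-\frac1q\right).
\]
Then $x\ge1$ by Lemma~\ref{res:volumes}, and $\theta\le\varrho$ because
$q\le N/(N-s\varrho)$. Moreover $q^*a/b=q\theta$ and $1-a/b=q(1-\theta)$. In
view of~\eqref{eq:stretchV}, inequality~\eqref{eq:key} reads
\[
\|\one_E\|_q\le\mathcal R_{\eta_l}(h)^{1-\theta}\,\|\one_E\|_{q^*}^\theta.
\]
Therefore
\[
\frac{W(\widetilde E)}{W(B)}\ge\inf_{l\ge0}\mathcal R_{\eta_l}(h)
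\ge x^{-\frac\theta{1-\theta}}\|\one_E\|_q
\ge x^{-\frac\varrho{1-\varrho}}\|\one_E\|_q.
\]
On the other hand, \eqref{eq:iso} and~\eqref{eq:stretchV} give
$P_{s,0}(\widetilde E)/P_{s,0}(B)\ge x\,\|\one_E\|_q$. We insert both bounds
in~\eqref{eq:convex} and use the arithmetic-geometric mean inequality:
\[
\frac{P_{s,\alpha}(E)}{P_{s,\alpha}(B)}
\ge\left(\varrho\,x+(1-\varrho)\,x^{-\frac\varrho{1-\varrho}}\right)
\|\one_E\|_q\ge\|\one_E\|_q.
\]
By Proposition~\ref{res:sets}, balls are optimal for this $q$.

\emph{Step 2: the threshold.} For bounded $E$, the function
$q\mapsto\|\one_E\|_q$ is continuous and non-decreasing. By
Proposition~\ref{res:sets} and Step~1, the exponents for which balls are
optimal form a closed interval $[1,q_{s,\alpha}]$, and the first inequality
in~\eqref{eq:threshold} holds. Since $\qFS<q^*$,
Proposition~\ref{res:stability} gives the second one.

\emph{Step 3: the minimizers.} Let $1<q<q_{s,\alpha}$ and
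$0<\|\one_E\|_q<\infty$. If $E$ is not a centered ball, then~\eqref{eq:sets}
and Lemma~\ref{res:volumes} give
\[
P_{s,\alpha}(E)\ge P_{s,\alpha}(B)\,\|\one_E\|_{q_{s,\alpha}}
>P_{s,\alpha}(B)\,\|\one_E\|_q.
\]
The description of the minimizers follows from Proposition~\ref{res:sets}.

\emph{Step 4: proof of~\eqref{eq:gap}.} If $\alpha\le s/2$, then
$\gamma(\qFS-1)=s\varrho/\lambda<s\le2(s-\alpha)$. Since
$N/(N-s\varrho)<\qFS$, the minimum in~\eqref{eq:threshold} is its first
entry. Thus
\[
\qFS-q_{s,\alpha}\le\frac{s\varrho}{N-s}-\frac{s\varrho}{N-s\varrho}
=\frac{s^2\varrho\,(1-\varrho)}{(N-s)(N-s\varrho)},
\]
which implies~\eqref{eq:gap}.
\end{proof}

\subsection{Proof of Theorem~\ref{res:failure}}

As $\alpha\to s^-$, the terms with $l\ge1$ in~\eqref{eq:ball} have a bounded
sum. Hence
\begin{equation}\label{eq:endpoint}
(s-\alpha)\,P_{s,\alpha}(B)\to\frac{2\sigma_N^2}{N+s},
\qquad p_0(\alpha)\to1,\qquad\varrho\to0.
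\end{equation}
In this regime the perimeter is dominated by interactions between very
different radii, and it becomes convenient to open a hole at the origin.

\begin{lemma}\label{res:annulus}
Let $k>2$. For every $\alpha$ close enough to $s$, there is $r\in(0,1)$ such
that
\[
P_{s,\alpha}(B\setminus B_r)<P_{s,\alpha}(B)\,\|\one_{B\setminus B_r}\|_q
\quad\text{for all }q\ge1+\frac{k(s-\alpha)}\gamma.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{res:volumes}, we may assume that $(q-1)\gamma=k(s-\alpha)$. The
function $y\mapsto1+y^k-2y$ vanishes at $y=1$ with derivative $k-2>0$. We can
thus fix $y\in(0,1)$, depending only on $k$, with $1+y^k<2y$.
By~\eqref{eq:endpoint},
\begin{equation}\label{eq:y}
1+y^k<2p_0(\alpha)\,y
\end{equation}
for all $\alpha$ close to $s$. We define $r$ by $r^{s-\alpha}=y$.

The perimeter of $B\setminus B_r$ is $P_{s,\alpha}(B)+P_{s,\alpha}(B_r)$
minus four times the integral in~\eqref{eq:interaction}. Since
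$N+\alpha=\gamma+s-\alpha$, we get
\[
\frac{P_{s,\alpha}(B\setminus B_r)}{P_{s,\alpha}(B)}
=1+r^\gamma-2\sum_{l=0}^\infty p_l(\alpha)\,r^{2l+N+\alpha}
\le1+r^\gamma\big(1-2p_0(\alpha)\,y\big).
\]
On the other hand,
\[
\|\one_{B\setminus B_r}\|_q=(1-r^{q\gamma})^{\frac1q}
\ge1-r^{q\gamma}=1-r^\gamma y^k.
\]
The conclusion follows from~\eqref{eq:y}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:failure}]
By~\eqref{eq:FS}, \eqref{eq:gauss} and~\eqref{eq:endpoint}, and since
$\gamma\to N+s$,
\begin{equation}\label{eq:FSlimit}
\frac{\gamma\,(\qFS-1)}{s-\alpha}
=\frac{s\,(N-s)\,P_{s,0}(B)}{\gamma\,(s-\alpha)\,P_{s,\alpha}(B)}
\longrightarrow\kappa_{N,s}
\quad\text{as }\alpha\to s^-.
\end{equation}
Let $2<k<\kappa_{N,s}$. For $\alpha$ close to $s$, the interval
$\left(1+k(s-\alpha)/\gamma,\ \qFS\right)$ is non-empty. For each $q$ in this
interval, centered balls are strictly stable by
Proposition~\ref{res:stability}, and an annulus has a strictly smaller
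quotient by Lemma~\ref{res:annulus}. This proves the first part.

Since $k>2$ is arbitrary in Lemma~\ref{res:annulus}, we also have
\[
\limsup_{\alpha\to s^-}\frac{\gamma\,(q_{s,\alpha}-1)}{s-\alpha}\le2.
\]
Conversely, $\frac N{N-s\varrho}-1=\frac{N-s}{N-s\varrho}\,(\qFS-1)$.
Thus~\eqref{eq:threshold}, \eqref{eq:endpoint} and~\eqref{eq:FSlimit} give
\[
\liminf_{\alpha\to s^-}\frac{\gamma\,(q_{s,\alpha}-1)}{s-\alpha}
\ge\min\left\{\left(1-\frac sN\right)\kappa_{N,s},\ 2\right\}.
\]
If $\left(1-\frac sN\right)\kappa_{N,s}\ge2$, the two bounds agree
and~\eqref{eq:limits} follows.
\end{proof}

\subsection{Proof of Corollary~\ref{res:p}}

On indicator functions, $\mathcal Q_p$ does not depend on~$p$. Hence
Proposition~\ref{res:sets} and Theorem~\ref{res:threshold} give
\begin{equation}\label{eq:upperp}
\inf\mathcal Q_p\le\Sh<P_{s,\alpha}(B)\quad\text{for every }p\ge1.
\end{equation}
Let $u$ be symmetric decreasing, bounded and compactly supported, and write
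$u(x)=v(\log|x|)$. By the triangle inequality in
$L^p(\R,e^{\gamma t}\mathrm dt)$, for $\tau>0$ we have
\[
\int_\R\left|v\left(t-\tfrac\tau2\right)-v\left(t+\tfrac\tau2\right)\right|^p
e^{\gamma t}\di t
\ge\left(2\sinh\frac{\gamma\tau}{2p}\right)^p\frac{\|u^p\|_1}\gamma.
\]
The superlevel sets of $u^p$ are centered balls, so Minkowski's inequality
gives $\|u^p\|_q\le\|u^p\|_1$. In cylindrical coordinates we thus obtain
\[
\mathcal Q_p(u)\ge C_p:=\frac{2\sigma_N}\gamma\int_0^\infty
\left(2\sinh\frac{\gamma\tau}{2p}\right)^pj(\tau)\di\tau.
\]
This bound extends to every symmetric decreasing $u$ with
$0<\|u^p\|_q<\infty$, because the truncations $\min\{(u-1/n)_+,n\}$ increase
to $u$ and do not increase the double integral. By Fatou's Lemma
and~\eqref{eq:sinh}, $\liminf_{p\to1^+}C_p\ge P_{s,\alpha}(B)$. Together
with~\eqref{eq:upperp}, this proves the claim. \qed

\subsection{Proof of Theorem~\ref{res:decreasing}}

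Now $\alpha<0$, so that $\lambda>1$ and $a_l\ge b_l$. We compare the two
terms of~\eqref{eq:split} for $E$ with those for $\widetilde E$.

\emph{Step 1: the radial part.} Let $F$ be a radial set with
$V_\gamma(F)<\infty$. The profile $h$ of $\widetilde F$ is an indicator
function, and~\eqref{eq:weights}, \eqref{eq:stretchP} and~\eqref{eq:rates}
give
\[
\frac{P_{s,\alpha}(F)}{P_{s,\alpha}(B)}
=\sum_{l=0}^\infty p_l(\alpha)\,\mathcal R_{e_{a_l}}(h),
\qquad
\frac{P_{s,0}(\widetilde F)}{P_{s,0}(B)}
=\sum_{l=0}^\infty p_l(0)\,\mathcal R_{e_{b_l}}(h).
\]
By Lemma~\ref{res:monotone},
$\mathcal R_{e_{a_l}}(h)\ge\mathcal R_{e_{b_l}}(h)$, and the latter sequence
is non-decreasing in $l$. The ratio $p_l(\alpha)/p_l(0)$ is a constant
multiple of $(\nu_l^2-\gamma_0^2/4)/(\nu_l^2-\gamma^2/4)$, which increases
with $l$ because $\gamma<\gamma_0$. Hence
$\sum_{l\ge m}p_l(\alpha)\ge\sum_{l\ge m}p_l(0)$ for every $m$. Summing by
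parts, we get
\begin{equation}\label{eq:radial}
\frac{P_{s,\alpha}(F)}{P_{s,\alpha}(B)}
\ge\frac{P_{s,0}(\widetilde F)}{P_{s,0}(B)}.
\end{equation}

\emph{Step 2: the angular part.} Let $V_\gamma(E)<\infty$, and let
$\widetilde g_{\omega,\omega'}$ be the functions appearing in
$A_0(\widetilde E)$. A change of variables, Plancherel's Theorem and the
monotonicity of $\widehat J$ in Lemma~\ref{res:split} give
\begin{equation}\label{eq:angular}
A_\alpha(E)=\frac\lambda{2\pi}\iint_{(\Sp)^2}\int_\R
\widehat J\left(\tfrac\xi\lambda;\omega,\omega'\right)
\big|\widehat{\widetilde g}_{\omega,\omega'}(\xi)\big|^2
\di\xi\di\omega\di\omega'\ge\lambda\,A_0(\widetilde E).
\end{equation}

\emph{Step 3: conclusion.} By~\eqref{eq:sinh},
$P_{s,\alpha}(B)<\lambda P_{s,0}(B)$. The constant
$c=\lambda/P_{s,\alpha}(B)-1/P_{s,0}(B)$ is therefore positive. We
apply~\eqref{eq:radial} to $F=E^\omega$ for a.e.\ $\omega$, and combine it
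with~\eqref{eq:split} and~\eqref{eq:angular}. This yields
\begin{equation}\label{eq:final}
\frac{P_{s,\alpha}(E)}{P_{s,\alpha}(B)}
\ge\frac{P_{s,0}(\widetilde E)}{P_{s,0}(B)}+c\,A_0(\widetilde E)
\ge\|\one_E\|_{q^*}+c\,A_0(\widetilde E)\ge\|\one_E\|_q.
\end{equation}
The second inequality follows from~\eqref{eq:iso} and~\eqref{eq:stretchV},
together with Lemma~\ref{res:cut} if $|\widetilde E|=\infty$. The third one
follows from Lemma~\ref{res:volumes}. Hence balls are optimal.

Suppose that $0<\|\one_E\|_q<\infty$ and that equality holds
throughout~\eqref{eq:final}. Then $\widetilde E$ is a ball by the equality
case of~\eqref{eq:iso}, and it is radial because $A_0(\widetilde E)=0$. Thus
$E$ is a centered ball, and Proposition~\ref{res:sets} gives the minimizers
for $q>1$. \qed

\end{document}
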